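# A short proof of Sato's estimates for rough singular integrals on homogeneous groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Sato's $L^p$ bounds for rough singular integrals and their maximal truncations on homogeneous groups, including the constant $O(1/(s-1))$ for $L^s$ kernels as $s\to1$. The iterated $TT^*$ argument of Tao and Sato is replaced by one Cauchy–Schwarz inequality and the substitution $x\mapsto x^{-1}A_\lambda x$, whose Jacobian is constant. A supplement shows that Sato's regularity hypothesis on the radial factor can be dropped.

## 1. Introduction

We work in the setting of [Sa]. Let $G=\mathbb R^n$, $n\ge2$, be a homogeneous group in exponential coordinates. Lebesgue measure is bi-invariant, $x^{-1}=-x$, and
$$(xy)_i=x_i+y_i+R_i(x_1,\dots,x_{i-1},y_1,\dots,y_{i-1})\tag{1}$$
with polynomials $R_i$, where $R_1=0$. The dilations $A_tx=(t^{a_1}x_1,\dots,t^{a_n}x_n)$, with $0<a_1\le\dots\le a_n$, are automorphisms. Put $a=a_1$ and $\gamma=\sum a_i$.

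The norm $r$ is defined by $r(A_t\theta)=t$ for $\theta\in\Sigma=S^{n-1}$. It is even, is smooth away from $0$, and satisfies $r(xy)\le C_0(r(x)+r(y))$. In polar coordinates, $dx=t^{\gamma-1}dt\,d\sigma(\theta)$, where $\sigma$ is an even measure comparable to surface measure.

For a function $h$ on $(0,\infty)$, set
$$\|h\|_{d_s}=\sup_{j\in\mathbb Z}\Big(\int_{2^j}^{2^{j+1}}|h(t)|^s\frac{dt}t\Big)^{1/s},\qquad
\omega(h,\delta)=\sup_{R>0,\ |\tau|<\delta R/2}\int_R^{2R}|h(t-\tau)-h(t)|\frac{dt}t,$$
$$\|h\|_{\Lambda_s^\kappa}=\|h\|_{d_s}+\sup_{0<\delta\le1}\delta^{-\kappa}\omega(h,\delta).$$
For $\Omega\in L^1(\Sigma)$, write $(h\otimes\Omega)(A_t\theta)=t^{-\gamma}h(t)\Omega(\theta)$. With $L=h\otimes\Omega$, define
$$Tf(x)=\mathrm{p.v.}\int f(xy^{-1})L(y)\,dy,\qquad
T_*f(x)=\sup_{0<\varepsilon<R}\Big|\int_{\varepsilon<r(y)<R}f(xy^{-1})L(y)\,dy\Big|.$$
Throughout, $1<p,s<\infty$ and $s'=s/(s-1)$.

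**Theorem A** ([Sa, Theorems 1 and 3]). *Let $\eta>0$ and $\int_\Sigma\Omega\,d\sigma=0$. Then*
$$\|Tf\|_p+\|T_*f\|_p\le C\,\frac{s}{s-1}\,\|h\|_{\Lambda_s^{\eta/s'}}\|\Omega\|_s\|f\|_p,$$
*where $C$ depends only on $G$, $p$ and $\eta$.*

**Corollary B** ([Sa, Theorems 2 and 4]). *Let $\Omega\in L\log L(\Sigma)$ have mean zero. Let $h=\sum_{k\ge1}c_kh_k$, where $c_k\ge0$, $\sum kc_k<\infty$ and $\|h_k\|_{\Lambda_{1+1/k}^{1/(k+1)}}\le1$. Then $T$ and $T_*$ are bounded on $L^p$.*

### Previous work

The Euclidean $L\log L$ theorem is due to Calderón and Zygmund [CZ]. Rough radial factors in Euclidean space were treated by R. Fefferman [Fe] and by Duoandikoetxea and Rubio de Francia [DR]. On homogeneous groups, Tao [Ta] proved that $T$ is bounded on $L^p$ and of weak type $(1,1)$ when $h=1$ and $\Omega\in L\log L$. Sato [Sa] proved the results above, and also weighted inequalities, which we do not discuss.

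Sato's proof has two parts.

* The first is an $L^2$ estimate at one scale, proved by Tao's method. It uses the $n$-th power of an operator $T^*T$, a calculus of left-invariant derivatives, a sublevel set estimate for a variable Jacobian, and integration by parts off the sublevel set.
* The second sums the scales. It uses Littlewood–Paley theory with variable lacunarity, a bootstrap between maximal and vector-valued inequalities, and a further almost orthogonality argument for $T_*$.

The later work of Fan and Li [FL] quotes the Tao–Sato estimate. The related treatment of lacunary maximal functions in [GHW] uses the iterated $T^*T$ method of Ricci and Stein [RS]. I know of no earlier proof of Theorem A that avoids this iteration.

### What is new

Sections 3–5 prove Theorem A without any of the tools just listed. The main point is to apply Cauchy–Schwarz in the angular variable *before* expanding a square. The two group elements in the expanded square then lie on the same dilation orbit, so their quotient has the form $x^{-1}A_\lambda x$. By (1), for $\lambda\ne1$ this is a global change of variable with constant Jacobian.

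To sum the scales, we mollify and split them into widely spaced arithmetic progressions. On each progression, one mean value estimate gives almost orthogonality, Hörmander's condition and the maximal inequality. The factor $s'$ comes from counting the progressions.

The method also gives the following stronger statement, which appears to be new. It is proved in Section 6 and is not used for Theorem A.

**Theorem C.** *If $\int_\Sigma\Omega\,d\sigma=0$, then*
$$\|Tf\|_p+\|T_*f\|_p\le C_{G,p}\,\frac s{s-1}\,\|h\|_{d_s}\|\Omega\|_s\|f\|_p .$$
*Corollary B holds under the weaker assumption $\|h_k\|_{d_{1+1/k}}\le1$. In particular, it holds for every bounded measurable $h$.*

Several ingredients are borrowed.

* Cauchy–Schwarz in one polar variable is the usual route to Euclidean Fourier decay; see [DR].
* The derivative of $x^{-1}A_\lambda x$ at $\lambda=1$ is the vector field whose triangular form is used in [Ta].
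* Interpolating a small $L^2$ norm against a Hörmander bound for mollified pieces is standard; see [Wa, HRT, FL, GHW].
* Steps of length comparable to $s'$, and the extrapolation giving Corollary B, follow [Sa].
* Identity (9) is the Cotlar-type decomposition used in [DR, Sa].

## 2. Notation and standard facts

Implicit constants depend only on $G$ and, in $L^p$ estimates, on $p$. A function or measure is *local* if it is supported in a ball about $0$ whose radius depends only on $G$. Only finitely many such radii occur. The symbols $|y|$ and $\nabla$ are Euclidean, and $|A_ty|\le t^a|y|$ for $t\le1$.

Let $\pi(y)f(x)=f(xy)$. For a finite measure or integrable function $\mu$, let $\pi(\mu)=\int\pi(y)\,d\mu(y)$. Then $\pi$ is a unitary representation on $L^2$, and
$$\pi(\mu*\nu)=\pi(\mu)\pi(\nu),\qquad\|\pi(\mu)\|_{p\to p}\le\|\mu\|_1,\qquad\pi(k)^*=\pi(k^*),$$
where $k^*(x)=\overline{k(-x)}$.

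For real $j$, let $D_j\mu$ be the image of $\mu$ under $A_{2^j}$. Thus $D_jk(x)=2^{-j\gamma}k(A_{2^{-j}}x)$. This operation respects convolution and preserves $\|\mu\|_1$ and $\|\pi(\mu)\|_{2\to2}$.

If $w\in C^1$ is local and $y$ stays in a fixed ball, the mean value theorem gives
$$|w(xy)-w(x)|+|w(yx)-w(x)|\lesssim|y|\,\|\nabla w\|_\infty\mathbf 1_{\{r\le C\}}(x).\tag{2}$$
We measure smoothness by the seminorms
$$[\mu]_y=\|\pi(\mu)(\pi(y)-I)\|_{2\to2},\qquad0<|y|\le1.$$
Since $\pi(w)\pi(y)=\pi(w(\cdot\,y^{-1}))$, we have
$$[\mu]_y\le2\|\mu\|_1,\qquad [w]_y\lesssim|y|\,\|\nabla w\|_\infty\quad\text{for local }w\in C^1.\tag{3}$$

Besides Marcinkiewicz interpolation, we use three textbook results [St, Chapter I, §§3 and 5; Chapter VII, §2].

* **Hardy–Littlewood.** The operator $Mf(x)=\sup_{t>0}t^{-\gamma}\int_{r(y)\le t}|f(xy)|\,dy$ is bounded on $L^p$.
* **Cotlar–Stein.** If finitely many operators on $L^2$ satisfy $\|S_i^*S_j\|,\|S_iS_j^*\|\le c(i-j)^2$ with $c\ge0$, then $\|\sum S_j\|\le\sum_{d\in\mathbb Z}c(d)$.
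* **Calderón–Zygmund.** Suppose that $k\in L^1$, that $\|\pi(k)\|_{2\to2}\lesssim1$, and that for a fixed $c$
$$\sup_{y\ne0}\int_{r(x)\ge c\,r(y)}\big(|k(xy)-k(x)|+|k(yx)-k(x)|\big)\,dx\lesssim1.\tag{4}$$
Then $\pi(k)$ and $\pi(k)^*$ are of weak type $(1,1)$ with norm $\lesssim1$.

## 3. One scale

**Lemma 1.** *Let $b\in C^1$ be local, and let $\lambda\in[\frac16,6]$, $\lambda\ne1$. Let $v=(\pi(y)-I)f$, where $\|f\|_2=1$ and $0<|y|\le1$. Then*
$$\Big|\int b(x)\,\langle\pi(x^{-1}A_\lambda x)v,v\rangle\,dx\Big|\lesssim\|\nabla b\|_\infty\min\big(1,|y|\,|\lambda-1|^{-2n}\big).$$

*Proof.* Put $\Phi(x)=x^{-1}A_\lambda x$. By (1),
$$\Phi(x)_i=(\lambda^{a_i}-1)x_i+\text{a polynomial in }x_1,\dots,x_{i-1}.$$
Solving for $x_1,x_2,\dots$ in turn shows that $\Phi$ is a diffeomorphism of $\mathbb R^n$. The absolute value of its Jacobian is the constant
$$J=\prod_i|\lambda^{a_i}-1|\gtrsim|\lambda-1|^n.$$
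The integral therefore equals $\langle\pi(w)v,v\rangle$ with $w=J^{-1}\,b\circ\Phi^{-1}$, so its modulus is at most $2[w]_y$.

The function $w$ is local, and $\|w\|_1=\|b\|_1\lesssim\|\nabla b\|_\infty$. Cramer's rule gives $\|\Phi'(x)^{-1}\|\lesssim J^{-1}$ on the support of $b$. Hence $\|\nabla w\|_\infty\lesssim J^{-2}\|\nabla b\|_\infty$. Now apply the two bounds in (3). ∎

**Lemma 2.** *If $g\in C^1$ is supported in $[\frac12,3]$, then*
$$[g\otimes\Omega]_y\lesssim\|g'\|_\infty\|\Omega\|_2\,|y|^{1/(4n)}.$$

*Proof.* Assume $\|g'\|_\infty=\|\Omega\|_2=1$, and let $v$ be as in Lemma 1. By Cauchy–Schwarz on $\Sigma$,
$$\begin{aligned}
\|\pi(g\otimes\Omega)v\|_2^2
&\le\int_\Sigma\Big\|\int g(t)\,\pi(A_t\theta)v\,\frac{dt}t\Big\|_2^2d\sigma(\theta)\\
&=\int_\Sigma\iint g(t)\overline{g(u)}\,\big\langle\pi\big((A_u\theta)^{-1}A_t\theta\big)v,v\big\rangle\frac{dt}t\frac{du}u\,d\sigma(\theta)\\
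&=\int_{1/6}^6\int_G b_\lambda(x)\,\langle\pi(x^{-1}A_\lambda x)v,v\rangle\,dx\,\frac{d\lambda}\lambda .
\end{aligned}$$
In the last line $t=\lambda u$, $x=A_u\theta$, and
$$b_\lambda(x)=g(\lambda r(x))\,\overline{g(r(x))}\,r(x)^{-\gamma}.$$
This function is supported in $\{\frac12\le r\le3\}$, and $\|\nabla b_\lambda\|_\infty\lesssim1$. By Lemma 1,
$$\|\pi(g\otimes\Omega)v\|_2^2\lesssim\int_{\mathbb R}\min\big(1,|y|\,|\lambda-1|^{-2n}\big)\,d\lambda\lesssim|y|^{1/(2n)}.\qquad∎$$

Now decompose
$$L=\sum_{j\in\mathbb Z}D_jK_j,\qquad K_j=H_j\otimes\Omega,\qquad H_j(t)=h(2^jt)\mathbf 1_{[1,2)}(t).$$

**Proposition 3.** *Let $0<\eta\le1$, $\|h\|_{\Lambda_s^{\eta/s'}}\le1$ and $\|\Omega\|_s\le1$. No cancellation is assumed. Then, with $\alpha=\eta/(16ns')$,*
$$\|K_j\|_1\lesssim1,\qquad[K_j]_y\lesssim|y|^\alpha\quad(0<|y|\le1).\tag{5}$$

*Proof.* The first bound is Hölder's inequality. For the second, let $0<\delta\le\frac14$. If $|\tau|\le\delta$, then
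$$\int_{\mathbb R}|H_j(t-\tau)-H_j(t)|\,dt\lesssim\omega(h,4\delta)+\delta^{1/s'}\lesssim\delta^{\eta/s'}.$$
Here the term $\delta^{1/s'}$ bounds, by Hölder's inequality, the integral of $|H_j|$ over the two end intervals of $[1,2)$ of length $|\tau|$.

Mollifying $H_j$ at scale $\delta$ therefore gives a function $g\in C^1$, supported in $[\frac12,3]$, with
$$\|H_j-g\|_1\lesssim\delta^{\eta/s'},\qquad\|g'\|_\infty\lesssim\delta^{-2}.$$
Put $\Omega^\delta=\Omega\mathbf 1_{\{|\Omega|\le1/\delta\}}$. Then
$$\|\Omega-\Omega^\delta\|_1\le\delta^{s-1}\le\delta^{1/s'},\qquad\|\Omega^\delta\|_2\lesssim\delta^{-1}.\tag{6}$$
By (3) and Lemma 2,
$$[K_j]_y\le2\|K_j-g\otimes\Omega^\delta\|_1+[g\otimes\Omega^\delta]_y\lesssim\delta^{\eta/s'}+\delta^{-3}|y|^{1/(4n)}.$$
Take $\delta=\frac14|y|^{1/(16n)}$. ∎

## 4. Summing the scales

Fix $\phi\ge0$ in $C^1$, supported in $\{|x|\le1\}$, with $\int\phi=1$. For a sequence of kernels $(k_j)_{j\in\mathbb Z}$, put
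$$\mathcal S(k_\bullet)f=\sup_{j_0\le j_1}\Big|\sum_{j=j_0}^{j_1}\pi(D_jk_j)f\Big|.$$

We need one elementary estimate. Let $\nu$ be a local measure with $\nu(G)=0$, let $w\in C^1$ be local, and let $i\le j$. Then
$$|D_i\nu*D_jw|+|D_jw*D_i\nu|\lesssim2^{-a(j-i)}\|\nu\|_1\|\nabla w\|_\infty\cdot2^{-j\gamma}\mathbf 1_{\{r\le C2^j\}}.\tag{7}$$
To see this, rescale to $j=0$ and write
$$D_i\nu*w(x)=\int\big(w(y^{-1}x)-w(x)\big)\,d(D_i\nu)(y).$$
Since $|y|\lesssim2^{ai}$ on the support of $D_i\nu$, (2) applies. The other order is the same.

The factor $2^{-j\gamma}\mathbf 1_{\{r\le C2^j\}}$ in (7) has $L^1$ norm $\lesssim1$, and the corresponding operator is dominated pointwise by a constant times $M$.

**Lemma 4.** *Let $0<\beta\le1\le\Gamma$. Suppose that the kernels $k_j\in C^1$ are local and satisfy*
$$\int k_j=0,\qquad\|k_j\|_1\le1,\qquad\|\pi(k_j)\|_{2\to2}\le\beta,\qquad\|\nabla k_j\|_\infty\le\Gamma.$$
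*Then, with $\vartheta=2\min(1/p,1/p')$,*
$$\|\mathcal S(k_\bullet)f\|_p\lesssim\beta^\vartheta\log(2\Gamma/\beta)\,\|f\|_p.$$

*Proof.* By monotone convergence we may assume that only finitely many $k_j$ are nonzero. Let $N$ be the least positive integer with $\Gamma2^{-aN}\le\beta$. Then $N\lesssim\log(2\Gamma/\beta)$, and
$$\sum_{d\ge N}\Gamma2^{-ad}+\sum_{d\ge2N}(\Gamma2^{-ad})^{1/2}\lesssim\beta.\tag{8}$$
Split $\mathbb Z$ into its $2N$ residue classes modulo $2N$. It suffices to prove the bound $\lesssim\beta^\vartheta\|f\|_p$ when $k_j=0$ outside one class $Z$. Put
$$S_j=\pi(D_jk_j),\qquad k=\sum_{j\in Z}D_jk_j,\qquad S=\pi(k).$$

*The $L^2$ bound.* We have $\|S_j\|_{2\to2}\le\beta$. Distinct $i,j\in Z$ satisfy $|i-j|\ge2N$, and (7) gives
$$\|S_i^*S_j\|_{2\to2}+\|S_iS_j^*\|_{2\to2}\lesssim\Gamma2^{-a|i-j|}.$$
By Cotlar–Stein and (8), $\|S\|_{2\to2}\lesssim\beta$.

*The $L^p$ bound.* We check (4). Write $r(y)=2^i$ with $i$ real.

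* If $c$ is large enough, the terms with $j\le i$ contribute nothing, because of their supports.
* At most one $j\in Z$ lies in $(i,i+N]$. It contributes at most $4\|k_j\|_1\le4$.
* Each $j>i+N$ contributes $\lesssim\Gamma2^{-a(j-i)}$, by (7) with $D_i\nu=\delta_{y^{-1}}-\delta_0$. These contributions sum to $O(\beta)$.

So $S$ and $S^*$ are of weak type $(1,1)$ with norm $\lesssim1$. Interpolation and duality give $\|S\|_{p\to p}\lesssim\beta^\vartheta$.

*The maximal bound.* Every sum of consecutive $S_j$ is a difference of two tails $\sum_{j>l}S_j$ with $l\in Z+N$. For such $l$ we have $|j-l|\ge N$ for all $j\in Z$. With $P_l=\pi(D_l\phi)$,
$$\sum_{j>l}S_j=P_lS-\sum_{j<l}P_lS_j+\sum_{j>l}(I-P_l)S_j.\tag{9}$$
Apply (7) with $(\nu,w)=(k_j,\phi)$ when $j<l$, and with $(\nu,w)=(\delta_0-\phi,k_j)$ when $j>l$. Each term of the two sums on the right, applied to $f$, is then $O(\Gamma2^{-a|j-l|}Mf)$ pointwise. By (8),
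$$\mathcal S(k_\bullet)f\lesssim M(Sf)+\beta Mf.$$
Take $L^p$ norms and use $\beta\le\beta^\vartheta$. ∎

**Proposition 5.** *Let $0<\alpha\le1$. Let $K_j$ be any local $L^1$ kernels of mean zero that satisfy (5). Then*
$$\|\mathcal S(K_\bullet)f\|_p\lesssim\alpha^{-1}\|f\|_p.$$

*Proof.* Normalize so that both constants in (5) are $1$. For $m\ge0$ let $\phi_m=D_{-m/(a\alpha)}\phi$, which is supported in $\{|y|\le2^{-m/\alpha}\}$. Then
$$\|\pi(K_j*\phi_m)-\pi(K_j)\|_{2\to2}\le\int\phi_m(y)\,[K_j]_y\,dy\le2^{-m}.$$
Put $\phi_{-1}=0$ and $k_j^m=K_j*(\phi_m-\phi_{m-1})$, so that $K_j=\sum_{m\ge0}k_j^m$ in $L^1$. The kernels $k_j^m$ are local, have mean zero, and satisfy
$$\|k_j^m\|_1\le2,\qquad\|\pi(k_j^m)\|_{2\to2}\le3\cdot2^{-m},$$
$$\|\nabla k_j^m\|_\infty\lesssim\|\nabla(\phi_m-\phi_{m-1})\|_\infty\lesssim2^{2\gamma m/(a\alpha)}.$$
For each $m$, apply Lemma 4 to $(k_j^m/3)_j$ with $\beta=2^{-m}$ and $\Gamma=C2^{2\gamma m/(a\alpha)}$. This gives
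$$\|\mathcal S(K_\bullet)f\|_p\le\sum_{m\ge0}\|\mathcal S(k^m_\bullet)f\|_p\lesssim\sum_{m\ge0}2^{-\vartheta m}\,\frac{m+1}\alpha\,\|f\|_p\lesssim\alpha^{-1}\|f\|_p.\qquad∎$$

## 5. Proofs of Theorem A and Corollary B

*Proof of Theorem A.* Decreasing $\eta$ does not increase the norm of $h$, so assume $\eta\le1$. Normalize $\|h\|_{\Lambda_s^{\eta/s'}}=\|\Omega\|_s=1$. After replacing $\Omega(\theta)$ by $\Omega(-\theta)$, we may write $f(xy)$ in place of $f(xy^{-1})$ in the definitions of $T$ and $T_*$.

The kernels
$$K_j\qquad\text{and}\qquad\widetilde K_j=|K_j|-\|K_j\|_1\,\phi$$
are local and have mean zero. Both satisfy (5), by (3) and by Proposition 3 applied to $(h,\Omega)$ and to $(|h|,|\Omega|)$.

An annulus $\{\varepsilon<r<R\}$ consists of consecutive dyadic annuli and parts of at most two others. Hence
$$T_*f\le\mathcal S(K_\bullet)f+2\sup_j\pi(D_j|K_j|)|f|\lesssim\mathcal S(K_\bullet)f+\mathcal S(\widetilde K_\bullet)|f|+Mf.$$
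Proposition 5 gives $\|T_*f\|_p\lesssim\eta^{-1}s'\|f\|_p$.

For $f\in C_c^1$ the principal value exists everywhere, because $L$ has mean zero on each annulus and
$$\int_{r(y)<1}|y|\,|L(y)|\,dy\lesssim\sum_{j<0}2^{aj}<\infty.$$
By density and the bound for $T_*$, it exists almost everywhere for every $f\in L^p$. Finally, $|Tf|\le T_*f$. ∎

*Proof of Corollary B.* Let $E_1=\{|\Omega|\le2\}$, and let $E_m=\{2^{m-1}<|\Omega|\le2^m\}$ for $m\ge2$. Let $\Omega_m$ be $\Omega\mathbf 1_{E_m}$ minus its mean over $\Sigma$. Distinguishing whether or not $\sigma(E_m)\ge4^{-m-1}$, we find
$$\|\Omega_m\|_{1+1/m}\lesssim2^m\sigma(E_m)^{m/(m+1)}\lesssim2^m\sigma(E_m)+2^{-m}.$$
The series $L=\sum_{k,m}c_k\,h_k\otimes\Omega_m$ converges absolutely in $L^1$ on each annulus. Apply Theorem A to each term, with $\eta=1$ and $s=1+1/\max(k,m)$. For this choice,
$$s'\le2km,\qquad\|h_k\|_{\Lambda_s^{1/s'}}\le1,\qquad\|\Omega_m\|_s\lesssim\|\Omega_m\|_{1+1/m}.$$
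Therefore
$$\|T_*f\|_p\lesssim\sum_kkc_k\sum_mm\big(2^m\sigma(E_m)+2^{-m}\big)\,\|f\|_p,$$
and both series converge. The assertion for $T$ follows as before. ∎

## 6. Supplement: no radial regularity is needed

To prove Theorem C we use Cauchy–Schwarz in the radial variable, as in the Euclidean argument of [DR]. We also need the following fact. It is a simple case of the regularity of convolutions of surface measures studied in [RS], and we prove it directly.

**Lemma 6.** *For every Borel function $F\ge0$ on $G$,*
$$\iint_{\Sigma\times\Sigma}F(\xi\theta)\,d\sigma(\xi)\,d\sigma(\theta)\lesssim\|F\|_3.$$

*Proof.* Write $\mathbb R^n=\mathbb R^{n-2}\oplus V$, where $V$ is spanned by the last two coordinate vectors $e_{n-1},e_n$. When $n=2$, the variables $x,x'$ below are $0$ and their integrals are omitted.

The dilations are Lie algebra automorphisms. So $e_n$ is central, and every bracket with an element of $V$ lies in $\mathbb Re_n$. In particular $[V,V]=0$. By the Jacobi identity, every bracket of length at least three with an entry in $V$ vanishes. For $x,x'\in\mathbb R^{n-2}$ and $z,z'\in V$, the Baker–Campbell–Hausdorff formula thus gives
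$$(x+z)(x'+z')=xx'+Uz+U'z',\qquad Uz=z+\tfrac12[z,x'],\quad U'z'=z'+\tfrac12[x,z'].$$
The maps $U,U'$ are shears of the plane $V$. They and their inverses are uniformly bounded for $|x|,|x'|\le1$.

Put $\rho(x)=(1-|x|^2)^{1/2}$ and $e(\varphi)=e_{n-1}\cos\varphi+e_n\sin\varphi$. Parametrize $\Sigma$ by $x+\rho(x)e(\varphi)$, with $|x|<1$ and $0\le\varphi<2\pi$. In these coordinates surface measure is $dx\,d\varphi$. The product of two points of $\Sigma$ is $xx'+\Psi(\varphi,\psi)$, where
$$\Psi(\varphi,\psi)=\rho(x)\,Ue(\varphi)+\rho(x')\,U'e(\psi)\in V.$$

Fix $x,x'$. Each nonzero point of $V$ has at most four preimages under $\Psi$, because two ellipses with different centres meet in at most four points. The absolute Jacobian of $\Psi$ is
$$J=\rho(x)\rho(x')\,\big|\det\big(e'(\varphi),U^{-1}U'e'(\psi)\big)\big|\gtrsim\rho(x)\rho(x')\,|\sin(\varphi-\varphi_0)|,$$
where $\varphi_0$ depends only on $x,x',\psi$. Integrating over all of $x,x',\varphi,\psi$, we get $\int J^{-1/2}\lesssim1$.

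By Hölder's inequality and the area formula,
$$\begin{aligned}
\int F(xx'+\Psi)&\le\Big(\int F(xx'+\Psi)^3J\Big)^{1/3}\Big(\int J^{-1/2}\Big)^{2/3}\\
&\lesssim\Big(\int_{|x|<1}\int_{\mathbb R^{n-2}}\int_VF(xx'+z)^3\,dz\,dx'\,dx\Big)^{1/3}.
\end{aligned}$$
For fixed $x$, the map $(x',z)\mapsto xx'+z$ is a bijection preserving Lebesgue measure, by (1). So the last expression is $\lesssim\|F\|_3$. ∎

**Lemma 7.** *If $g$ is bounded, measurable and supported in $[1,2]$, then*
$$[g\otimes\Omega]_y\lesssim\|g\|_\infty\|\Omega\|_\infty\,|y|^{1/(12n)}.$$

*Proof.* Assume $|g|,|\Omega|\le1$, and let $v$ be as in Lemma 1. Put
$$W(x)=\int_1^2\pi(A_tx)v\,\frac{dt}t\in L^2(G),$$
so that $\|W(x)\|_2\le2$. Fix a smooth local function $0\le\chi\le1$ equal to $1$ on the product set $\Sigma\Sigma$, and let $F(x)=\chi(x)\|W(x)\|_2$.

We have $(A_t\xi)^{-1}A_t\theta=A_t(\xi^{-1}\theta)$. Cauchy–Schwarz in $t$, the evenness of $\sigma$ and Lemma 6 therefore give
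$$\begin{aligned}
\|\pi(g\otimes\Omega)v\|_2^2&\le\int_1^2\Big\|\int_\Sigma\Omega(\theta)\,\pi(A_t\theta)v\,d\sigma(\theta)\Big\|_2^2\frac{dt}t\\
&=\iint\Omega(\theta)\overline{\Omega(\xi)}\,\langle W(\xi^{-1}\theta),v\rangle\,d\sigma(\xi)\,d\sigma(\theta)\lesssim\|F\|_3.
\end{aligned}$$
Next, $\|F\|_3^3\le2\int\chi(x)\|W(x)\|_2^2\,dx$. Expanding the square and substituting $z=A_ux$, we obtain
$$\int\chi(x)\|W(x)\|_2^2\,dx=\int_1^2\!\!\int_1^2\!\!\int u^{-\gamma}\chi(A_{1/u}z)\,\langle\pi(z^{-1}A_{t/u}z)v,v\rangle\,dz\,\frac{dt}t\frac{du}u.$$
By Lemma 1 with $\lambda=t/u$, this is $\lesssim|y|^{1/(2n)}$. Hence $\|\pi(g\otimes\Omega)v\|_2^2\lesssim|y|^{1/(6n)}$. ∎

*Proof of Theorem C.* Normalize $\|h\|_{d_s}=\|\Omega\|_s=1$. Truncate both $H_j$ and $\Omega$ at height $1/\delta$, where $0<\delta\le1$. As in (6), this changes $K_j$ by $O(\delta^{1/s'})$ in $L^1$. By (3) and Lemma 7,
$$[K_j]_y\lesssim\delta^{1/s'}+\delta^{-2}|y|^{1/(12n)}.$$
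Taking $\delta=|y|^{1/(36n)}$ proves (5) with $\alpha=1/(36ns')$. The same argument applies to $|K_j|$. The proofs in Section 5 used the regularity of $h$ only through (5), so they now give both assertions. ∎
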